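\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\alph*),leftmargin=*}
\setlist[enumerate,2]{label=(\alph{enumi}-\arabic*),leftmargin=*}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fX}{\mathfrak{X}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Taut surface singularities in every characteristic]{The classification of taut surface singularities in every characteristic}
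\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the taut normal surface singularities over an algebraically closed field of any characteristic. The answer is Laufer's complex list, subject to explicit conditions on the determinants of the arms and of at most four further subgraphs. The proof filters the automorphism sheaf of a plumbing by a weight on the exceptional curves. The same filtration gives a criterion on a single, arbitrary realization: a graph of admissible shape is taut if and only if \(H^1(4E,S_X(-Y)|_{4E})=0\), where \(S_X\) is the logarithmic tangent bundle and \(Y\) is the exceptional divisor \(E\) with its arms removed. The multiplicity four is optimal except in characteristic two, where the optimal value is two. We prove Sch\"uller's conjecture that tautness in almost all characteristics implies tautness over \(\mathbb{C}\). We also show that, in every positive characteristic, a taut singularity need not satisfy \(H^1(X,S_X)=0\).
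\end{abstract}

\maketitle

\section{Introduction}

We determine the taut normal surface singularities over an algebraically closed field \(\Bbbk\) of arbitrary characteristic \(p\geq0\). Let \((X,E)\) be the minimal good resolution of such a singularity, with \(E\) reduced, and write \(S_X=\Theta_X(-\log E)\). Over \(\mathbb{C}\), Laufer~\cite{Laufer1973} listed the graphs that determine the singularity. Park and Shin~\cite{ParkShin} recently recovered this list and showed that a graph is taut exactly when \(H^1(5E,S_X|_{5E})\) vanishes on all of its realizations. Both proofs rest on the equivalence of tautness with the vanishing of tangent cohomology.

This equivalence turns out to fail in every positive characteristic, so we work with automorphisms in place of vector fields. Their part of order zero is a homomorphism of tori, which can be surjective and inseparable. Their part of positive order has a filtration with coherent quotients. For each graph that survives at order zero, we choose the filtration so that either no quotient has first cohomology, or first cohomology appears before any global section. This decides tautness for every graph and every \(p\). It also gives a criterion for which one realization, chosen arbitrarily, is enough.

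\subsection{Main results}

A singularity is the spectrum of a complete normal two-dimensional local \(\Bbbk\)-algebra with residue field \(\Bbbk\). Throughout, \(\Gamma\) is a connected negative-definite minimal good resolution graph, with weights \(E_v^2=-b_v\). It is \emph{taut over \(\Bbbk\)} if all singularities with graph \(\Gamma\) are isomorphic. We write \(p\nmid n\) for \(n\neq0\) in \(\Bbbk\). The determinant of a graph is that of the negative of its intersection matrix.

A \emph{node} is a vertex of valency at least three. We call \(\Gamma\) \emph{admissible} if all genera are zero and \(\Gamma\) is a chain, a cycle, or a tree with one or two nodes, each of valency three. An \emph{arm} is a chain of non-nodes leading from a node to an end of \(\Gamma\). It is read from the node and identified with its continued fraction
\[
[b_1,\dotsc,b_s]=b_1-1/[b_2,\dotsc,b_s]=n/a,\qquad b_i\geq2,\quad\gcd(n,a)=1.
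\]
The notations \([2,m]\) and \([2,2,2,m]\) allow any \(m\geq2\). An arm is \emph{short} if \(s=1\), \emph{long} if \(s\geq2\), and \emph{tame} if \(p\nmid n\). It is \emph{deep} if \(n/a<4/3\) and it is not a tame \([2,2,2,m]\).

Table~\ref{tab:types} assigns a type to a node of weight \(-b\) together with two of its arms. There is no type exactly when \(b=1\), or when \(b=2\) and neither arm is both tame and short.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}ccl@{}}
\toprule
Type & \(b\) & The two arms\\
\midrule
I & \(\geq4\) & any\\
  & \(3\) & at least one is tame and short\\
II & \(3\) & neither is both tame and short\\
III & \(2\) & a tame \([n]\) and a short arm\\
IV & \(2\) & a tame \([n]\) and a long arm with first entry \(\geq3\)\\
  & \(2\) & a tame \([n]\) with \(n\geq3\) and a tame \([2,m]\)\\
V & \(2\) & a tame \([2]\) and a tame \([2,m]\)\\
VI & \(2\) & a tame \([n]\) and a long arm with first entry \(2\) that is not a tame \([2,m]\)\\
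\bottomrule
\end{tabular}
\medskip
\caption{Types of a node with two arms.}\label{tab:types}
\end{table}

For a tree with two nodes \(P,Q\), let \(C=[c_1,\dotsc,c_e]\) be the possibly empty chain between them, read from \(P\), and put \(d=\sum(c_i-2)\). Let \(\Delta\) be the determinant of \(C\), with \(\Delta=1\) if \(e=0\). Let \(\Delta_P\) be the determinant of the subgraph formed by \(C\), \(P\), and the arms at \(P\). We call \(P\) \emph{critical} if it has type VI, or if it has type V and \(C\) begins with \([2,2]\). The same definitions apply at \(Q\), with \(C\) read from \(Q\).

\begin{maintheorem}[Classification]\label{thm:main}
The graph \(\Gamma\) is taut over \(\Bbbk\) if and only if it is admissible and lies in one of the following classes.
\end{maintheorem}

\begin{enumerate}
\item \emph{Chains.} There is no condition.
\item \emph{Cycles.} There is no condition.
\item \emph{Trees with one node.} The node and two of its arms have one of the types I--IV, or they have type V and the third arm is not deep.
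\item \emph{Trees with two nodes.} Each node has one of the types I--VI, and the following conditions hold. The first and third are also imposed with \(P\) and \(Q\) interchanged.
\begin{enumerate}
\item If \(P\) has type V, then \(C\) does not begin with \([2,2,2]\). If \(P\) has type VI, then \(C\) does not begin with \([2]\).
\item If \(d=0\) and neither node has type I, then, for some ordering of the nodes, one of the following holds:
\begin{itemize}
\item both have type II, and \(p\nmid\Delta\);
\item \(P\) has type III, \(Q\) has type II, and \(p\nmid\Delta_P\); moreover, if \(p\mid\Delta\), then \(Q\) has an arm with \(n/a\geq2\) or a tame arm \([2,m]\);
\item both have type III, and \(p\nmid\Delta\det\Gamma\).
\end{itemize}
\item Suppose that \(P\) is critical.
\begin{itemize}
\item If \(d=0\), then \(b_Q\geq5\); or \(b_Q=4\) and \(Q\) has a tame short arm; or \(b_Q=4\) and \(p\nmid\Delta\); or \(b_Q=3\), both arms at \(Q\) are short, and \(p\nmid\Delta_Q\).
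\item If \(d=1\), then \(Q\) has type I; or \(Q\) has type II and \(p\nmid\Delta\); or \(Q\) has type III and \(p\nmid\Delta_Q\). In the last case we also require \(p\nmid\Delta\) if the arms at \(P\) are \([2]\) and a deep arm.
\item If \(d=2\) and \(Q\) is critical, then \(p\nmid\Delta\).
\end{itemize}
\end{enumerate}
\end{enumerate}

\begin{remark*}
For \(p=0\) every arm is tame and every divisibility condition holds, and we obtain Laufer's list in the form given in \cite[Section~1.1]{ParkShin}. Our proof does not use that list. For rational double points, (c) excludes \(p=2\) for \(D_n\), \(p=2,3\) for \(E_6\) and \(E_7\), and \(p=2,3,5\) for \(E_8\), in agreement with Artin~\cite{Artin1977}.
\end{remark*}

The \emph{core} \(Y\) is the reduced union of the components that lie on no arm. For a chain we put \(Y=0\).

\begin{maintheorem}[Criterion on one realization]\label{thm:criterion}
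Let \(\Gamma\) be admissible, and let \((X,E)\) be any one realization of \(\Gamma\) over \(\Bbbk\). The following are equivalent.
\begin{enumerate}
\item The graph \(\Gamma\) is taut over \(\Bbbk\).
\item \(H^1(X,S_X(-Y))=0\).
\item \(H^1(4E,S_X(-Y)|_{4E})=0\).
\end{enumerate}
If \(p=2\), then \(4E\) may be replaced by \(2E\). In each characteristic the stated multiplicity is the smallest possible.
\end{maintheorem}

The untwisted bundle detects a stronger property. Put \(\delta=\det\Gamma\) for a cycle, \(\delta=\Delta\) for a tree with two nodes, and \(\delta=1\) otherwise. The standard plumbing is defined in Section~\ref{sec:models}.

\begin{maintheorem}\label{thm:log}
For an admissible graph \(\Gamma\), the following are equivalent.
\begin{enumerate}
\item \(H^1(X,S_X)=0\) for every realization.
\item \(H^1(5E,S_X|_{5E})=0\) for the standard plumbing.
\item The graph \(\Gamma\) is taut over \(\Bbbk\), and \(p\nmid\delta\).
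\end{enumerate}
For every \(p>0\) there are taut rational graphs with \(p\mid\delta\).
\end{maintheorem}

For \(p=0\), this reduces the criterion of Park and Shin to one explicit realization.

\begin{maincorollary}\label{cor:primes}
A graph that is taut in one positive characteristic is taut in characteristic zero. A graph that is taut in characteristic zero is taut in characteristic \(p\) whenever its arms are tame and, in the case of two nodes, \(p\nmid\Delta\Delta_P\Delta_Q\det\Gamma\).
\end{maincorollary}

\subsection{The calculation with automorphisms}

Several parts of Theorem~\ref{thm:main} were known for \(p>0\). Artin~\cite{Artin1977} classified the rational double points, Lee and Nakayama~\cite[Theorem~2.6]{LeeNakayama} treated chains, and Tanaka~\cite[Theorem~1.3]{Tanaka} proved that \(F\)-regular singularities are taut. Sch\"uller~\cite[Theorem~3.18]{Schueller} proved that a graph taut over \(\mathbb{C}\) is taut for all but finitely many \(p\), and conjectured the converse. Corollary~\ref{cor:primes} proves this conjecture.

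Sch\"uller also showed that the vanishing of the tangent cohomology of a plumbing scheme implies tautness, and conjectured that it is necessary; see \cite[Section~3.3]{Tanaka}. Example~\ref{ex:inseparable} disproves this second conjecture. Wahl~\cite[Section~9]{Wahl} treats rational graphs with reduced fundamental cycle in characteristic \(p\), taking condition (a) of Theorem~\ref{thm:log} as the test for tautness. The same example shows that this condition is strictly stronger than tautness, even for such graphs.

Extending isomorphisms through a filtered automorphism sheaf goes back to Grauert~\cite{Grauert} and Laufer~\cite[Chapter~VI]{Laufer1971}. Our count of gluing constants is a multiplicative form of Wahl's calculation on the reduced curve~\cite[Lemma~2.5 and Proposition~2.6]{Wahl}, and Wahl also uses a twist of \(S_X\), by the non-end curves. The monomial vector fields on an arm appear in \cite{Laufer1973,Tanaka,ParkShin}. The bundles at a node and the degrees \(1,2,4\) of the one-node obstructions are due, for \(p=0\), to Park and Shin~\cite[Section~3]{ParkShin}.

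The main new step concerns two nodes. We weight the path between them by a rational cycle that is numerically trivial on \(C\). Each graded piece then either splits into contributions of the two nodes, or compares two subspaces of a fixed plane. When both subspaces are lines, their determinant is one of \(\Delta,\Delta_P,\Delta_Q,\det\Gamma\).

\subsection{Outline of the proof}

Section~\ref{sec:models} reduces the problem to admissible graphs and shows that their realizations are locally standard. Section~\ref{sec:filtration} introduces the filtration, derives a test for tautness, and settles chains and cycles. Sections~\ref{sec:one} and~\ref{sec:two} apply the test to graphs with one and two nodes. Section~\ref{sec:final} completes the classification and proves the cohomological criteria.

\section{Framings and possible graphs}\label{sec:models}

A \emph{model} of \(\Gamma\) is a smooth formal surface \(\fX\) over \(\Bbbk\) whose reduced subscheme is a proper simple normal crossings curve \(E\) with graph \(\Gamma\). We write \(S\) for its logarithmic tangent bundle. The restriction \(S|_{E_v}\) is an extension of the sheaf of vector fields on \(E_v\) vanishing at the crossings by the trivial bundle generated by the normal Euler field.

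\subsection{Models and plumbing}

We first pass from singularities to models.

\begin{lemma}\label{lem:models}
Completion of the minimal good resolution along \(E\) gives a bijection between isomorphism classes of singularities with graph \(\Gamma\) and of models of \(\Gamma\). The local ring is \(H^0(\fX,\cO_\fX)\).
\end{lemma}

\begin{proof}
By uniqueness of the resolution and the theorem on formal functions, only surjectivity needs proof. Given \(\fX\), choose a cycle \(Z\) with support \(E\) and \(Z\cdot E_v<0\) for all \(v\). For all large \(j\), the bundle \(\cO_Z(-jZ)\) is globally generated and has no first cohomology. Hence, for large \(j\), finitely many global functions generate the ideal \(\cO_\fX(-jZ)\). They make \(\fX\) proper over the formal spectrum of a power series ring, and \(\cO_\fX(-Z)\) is ample on the closed fiber. By Grothendieck's algebraization theorem~\cite[Th\'eor\`eme~5.4.5]{EGA}, \(\fX\) is the completion of a projective scheme \(X\), which is regular of dimension two.

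The ring \(R=H^0(X,\cO_X)\) is complete, local, and normal, and \(E\) is the reduced closed fiber over it. It is not a field, since \(X\neq E\). It is not a discrete valuation ring, since \(E\) is negative definite. Thus \(X\) resolves \(\operatorname{Spec}R\).
\end{proof}

Choose smooth curves \(E_v\) of the given genera, line bundles \(\mathcal{N}_v\) of degree \(-b_v\), and a marked point on \(E_v\) for each incident edge. At each marked point choose a parameter \(u_v\) and a frame \(x_v\) of \(\mathcal{N}_v^{-1}\). For an edge \(vw\), take the product of neighborhoods of its two marked points and complete it along the two axes. Away from the marked points, glue it to the completions of \(\mathcal{N}_v\) and \(\mathcal{N}_w\) along their zero sections by
\[
x_v=\gamma_{vw}u_w,\qquad x_w=\gamma_{wv}u_v,\qquad\gamma_{vw},\gamma_{wv}\in\Bbbk^\times .
\]
This plumbing construction gives a model. If a vertex has positive genus or valency at least four, varying the pointed curve gives infinitely many models; compare \cite[Lemma~1.8]{Schueller}. From now on all components are rational and have valency at most three.

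The \emph{standard data} on \(E_v=\mathbb{P}^1\) consist of a coordinate \(z\), a fiber coordinate \(x\) on \(\cO(-b_v)\) over \(z\neq\infty\), and as many of the marked points \(0,\infty,1\), in this order, as there are edges. At these points
\[
(u_v,x_v)=(z,x),\qquad(z^{-1},z^{b_v}x),\qquad(z-1,x).
\]
For two nodes, we attach the connecting path at \(\infty\) on both. The \emph{standard plumbing} \(\fX_0\) uses these data and \(\gamma_{vw}=1\). Its transitions along each chain are monomial. For one node, the scaling of \(x\) therefore extends to an action of \(\mathbb{G}_m\) on \(\fX_0\).

\subsection{Gluing constants}

Suppose that \(\Gamma\) is not a chain. A \emph{framing} of a model is an identification of its graph with \(\Gamma\), together with an isomorphism of each pointed core component and its normal bundle with the standard data. At a crossing of core components, the conormal line of \(E_v\) is the cotangent line of \(E_w\). A framing thus defines constants by \(x_v=\gamma_{vw}\,du_w\). It is \emph{normalized} if all these constants are one.

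\begin{proposition}\label{prop:framing}
A graph that is not admissible is not taut. If \(\Gamma\) is admissible and not a chain, the following hold for every model.
\begin{enumerate}
\item Normalized framings exist. There are finitely many of them, up to scaling \(x\) in the case of one node.
\item \(H^1(Y,S|_Y)=0\) if and only if \(p\nmid\delta\). In that case \(H^0(Y,S|_Y)\) is spanned by \(x\partial_x\) for one node, and is zero otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Let \(\Gamma\) have \(n\) nodes and first Betti number \(\beta\), and suppose it is not a chain. For a fixed identification of graphs, the framings form a torsor under a torus \(H\). It has one factor for each node, scaling \(x\), and two for every other core component, scaling \(z\) and \(x\). A change of framing multiplies the constants through a homomorphism \(\psi\colon H\to T\), where the torus \(T\) has two factors for each crossing in \(Y\). Counting gives
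\[
\dim T-\dim H=n+2\beta-2.
\]
If \(\Gamma\) is not admissible, this is positive and the cokernel of \(\psi\) is infinite. Plumbing realizes every element of \(T\), whereas a model determines only finitely many elements of the cokernel. Hence there are infinitely many models.

For one node, \(T\) is trivial and \(S|_Y\simeq\cO\oplus\cO(-1)\). In the other cases \(\dim T=\dim H\). Number the core components consecutively, with \(z=0\) at the incoming crossing on components of valency two. Suppose that a cocharacter of \(H\) gives \(z\) and \(x\) the weights \(\zeta_i\) and \(\xi_i\) on the \(i\)-th component, with \(\zeta_i=0\) at a node. It lies in the kernel of \(\psi\) exactly when \(\xi_{i+1}=-\zeta_i\) and \(\xi_i+b_i\zeta_i=\zeta_{i+1}\) at each crossing. These equations determine the \(\xi_i\) and leave
\[
b_i\zeta_i=\zeta_{i-1}+\zeta_{i+1}
\]
at the components of valency two. This system has determinant \(\pm\delta\neq0\). Thus \(\psi\) is an isogeny, so it is surjective with finite kernel on \(\Bbbk\)-points. This proves (a).

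In the normalization sequence of \(S|_Y\), the components have no first cohomology, and the map on sections is given by the same equations over \(\Bbbk\). This proves (b).
\end{proof}

\subsection{Local structure}

Let \(\Gamma\) be admissible and not a chain. Let \(f\colon E\to Y\) collapse each arm to its point of attachment. The \emph{chart} \(U_o\) of a marked point \(o\in Y\) is the union of the core components through \(o\), with all other marked points removed. The charts form an affine cover of \(Y\).

Suppose that an arm \(A_1,\dotsc,A_s\) of type \(n/a\) is attached at \(o\), and put \(W=f^{-1}(U_o)\). Removing \(U_o\) and then \(A_s,\dotsc,A_2\) in turn shows that
\begin{equation}\label{eq:armvanishing}
H^1(W,\mathcal{V})=0
\end{equation}
for a bundle \(\mathcal{V}\) on the reduced curve \(W\) whose splitting degrees are at least \(-1\) on \(A_1\) and nonnegative on \(A_2,\dotsc,A_s\). Both \(S\) and \(\cO(-E)\) have nonnegative splitting degrees on all \(A_i\).

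Write \((u,x)\) for the standard coordinates at \(o\). Let \(N\) be the lattice with basis \(\nu_0=x\partial_x\), \(\nu_1=u\partial_u\), and let \(M\) be its dual. Put \(\nu_{i+1}=b_i\nu_i-\nu_{i-1}\), so that
\[
\omega:=\nu_{s+1}=n\nu_1-a\nu_0 .
\]
For \(r\in M\), put \(r_i=\langle r,\nu_i\rangle\) and \(\chi^r=x^{r_0}u^{r_1}\). Over \(W\), the standard plumbing is the completion of the toric surface with rays \(\nu_0,\dotsc,\nu_{s+1}\).

\begin{lemma}\label{lem:local}
Over each chart, a model with a normalized framing is isomorphic to \(\fX_0\), compatibly with the framings.
\end{lemma}

\begin{proof}
A morphism of models is an open immersion if it is one on the reduced curves and pulls back the ideal of \(E\) to the ideal of \(E\). At a crossing of \(E_v\) and \(E_w\), the equality \(\gamma_{vw}=1\) says that \(x_v\) and \(u_w\) together generate \(\cO(-E_v)|_{U_o}\). Lift this generator to an equation of \(E_v\), and do the same for \(E_w\). These two functions give the isomorphism.

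For an arm we follow the toric method of Lee and Nakayama~\cite[Section~2]{LeeNakayama}. Let \(A_0\) be the node, and choose a smooth formal curve \(A_{s+1}\) transverse to \(A_s\) at an unmarked point. For \(r\in M\), the divisor \(\sum_{i=0}^{s+1}r_iA_i\) has degree zero on \(A_1,\dotsc,A_s\), so its line bundle is trivial on \(W\). By \eqref{eq:armvanishing}, a trivialization on \(W\) lifts through all thickenings. Thus there are meromorphic functions \(\tilde x,\tilde u\) with the same divisors as the toric characters \(x,u\).

Units on \(U_o\) extend to \(W\) and lift in the same way, so we may assume that \(\tilde x,\tilde u\) induce the given frame and parameter on \(U_o\). Their monomials define a morphism to the toric surface that pulls back the boundary divisors to the \(A_i\). It has degree one on \(A_1,\dotsc,A_s\), because the relevant character has one simple zero. It is therefore the required isomorphism.
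\end{proof}

Put \(\cO=f_*\cO_{\fX_0}\). At an arm, the theorem on formal functions gives
\[
\cO(U_o)=\prod_{k\geq0}B_k,\qquad B_k=x^ku^{\lceil ka/n\rceil}\cO_Y(U_o).
\]
We regard \(\nu\in N_\Bbbk=N\otimes\Bbbk\) as a vector field, with \(\nu(\chi^r)=\langle r,\nu\rangle\chi^r\).

\begin{lemma}\label{lem:derivations}
The derivations of degree \(k\geq0\) of \(B=\bigoplus B_k\) are the sums of fields \(\phi\nu\), with \(\phi\in B_k\) and \(\nu\in N_\Bbbk\), and, if \(ka\equiv1\pmod n\), of a constant multiple of
\[
x^ku^{(ka-1)/n}\,\omega .
\]
They are exactly the sections of \(f_*S\) of degree \(k\).
\end{lemma}

\begin{proof}
Expand a derivation in powers of \(u\). Since \(B\) is defined by inequalities on exponents, each term \(\chi^r\nu\) must preserve the span of the \(\chi^{r'}\) with \(r'_0,r'_{s+1}\geq0\). This is automatic if \(r_{s+1}\geq0\). If \(r_{s+1}=-1\), it means that \(\nu\) kills the primitive character with \(r'_{s+1}=0\), that is, \(\nu\in\Bbbk\omega\). If \(r_{s+1}\leq-2\), then \(\nu\) must also kill a character with \(r'_{s+1}=1\), so \(\nu=0\). As \(r_{s+1}=nr_1-ak\), this is the stated list.

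If \(r_{i-1}\geq0>r_i\) for some \(i\leq s\), the recurrence gives \(r_{s+1}\leq-2\). So the listed fields have \(r_0,\dotsc,r_s\geq0\), and they are sections of \(S\) on every toric chart. Conversely, sections of \(S\) act on \(B\).
\end{proof}

\section{Weighted automorphisms and tautness}\label{sec:filtration}

Let \(\Gamma\) be admissible and not a chain. We filter the automorphisms of \(\cO\) and express tautness in terms of the quotients.

\subsection{The filtration}

A \emph{weight} is a family \(\alpha=(\alpha_v)\) of positive rational numbers indexed by the core components. Put \(D=\sum\alpha_vE_v\) and
\[
\cS_\tau=f_*S(-\lceil\tau D\rceil),\qquad
\cS_{>\tau}=f_*S(-\lfloor\tau D\rfloor-Y),\qquad
\cG_\tau=\cS_\tau/\cS_{>\tau}.
\]
The sheaf \(\cG_\tau\) is coherent on \(Y\). It is supported on the union \(Y_\tau\) of the components with \(\tau\alpha_v\in\mathbb{Z}\), so it vanishes outside a discrete set of \(\tau\). Away from the arms it equals \(S(-\lceil\tau D\rceil)|_{Y_\tau}\). At an arm it is given by Lemma~\ref{lem:derivations}, with \(k=\tau\alpha_v\).

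For \(\tau>0\), let \(\cA_\tau\) be the sheaf of \(\Bbbk\)-algebra automorphisms \(g\) of \(\cO\) such that
\[
\ord_{E_v}(g\phi-\phi)\geq\ord_{E_v}(\phi)+\tau\alpha_v
\]
for all local sections \(\phi\) and all core components. Define \(\cA_{>\tau}\), for \(\tau\geq0\), by strict inequality for \(\phi\neq0\). A local automorphism of \(\fX_0\) that preserves the framing lies in \(\cA_{>0}\).

\begin{lemma}\label{lem:symbol}
For \(\tau>0\), the leading term of \(g-1\) defines a homomorphism \(\cA_\tau\to\cG_\tau\) with kernel \(\cA_{>\tau}\). It is surjective on sections over each chart, and over each open subset of a component that contains no marked point.
\end{lemma}

\begin{proof}
Modulo higher order, \(g-1\) is a derivation and depends additively on \(g\). At a crossing \(xy=0\), the elements of \(\cA_\tau\) are the substitutions \(x\mapsto x(1+\phi)\), \(y\mapsto y(1+\phi')\), with \(\phi,\phi'\) arbitrary in \(\cO(-\lceil\tau D\rceil)\). The leading term is \(\phi x\partial_x+\phi'y\partial_y\). The same holds away from the marked points.

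At an arm, the leading term is a derivation of \(B\) of degree \(k=\tau\alpha_v\), and hence lies in \(\cG_\tau\) by Lemma~\ref{lem:derivations}. For \(\phi\in B_k\) and \(\nu\in N\), the substitution
\[
\chi^{r}\mapsto\chi^{r}(1+\phi)^{\langle r,\nu\rangle}
\]
preserves \(\prod B_k\) and has leading term \(\phi\nu\). It also preserves this ring when \(\nu=\omega\) and \(\phi\) is a multiple of \(x^ku^{(ka-1)/n}\), because the exponent \(\langle r,\omega\rangle\) is then nonnegative and each factor \(\phi\) lowers it by one. This last substitution is a root automorphism of Demazure~\cite{Demazure}. Products of these automorphisms give all leading terms.
\end{proof}

\subsection{A test for tautness}

An \emph{obstruction} is a weight \(\alpha\) and a number \(\tau>0\) such that
\[
H^1(Y,\cG_\tau)\neq0,\qquad H^0(Y,\cG_\sigma)=0\quad\text{for }0<\sigma<\tau .
\]
Its \emph{height} is \(\max_v\tau\alpha_v\).

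\begin{proposition}\label{prop:test}
If, for some weight, \(H^1(Y,\cG_\tau)=0\) for all \(\tau>0\), then \(\Gamma\) is taut. If \(\Gamma\) is a tree with an obstruction, then \(\Gamma\) is not taut.
\end{proposition}

\begin{proof}
Give a model \(\fX\) a normalized framing. By Lemma~\ref{lem:local}, the sheaf \(f_*\cO_\fX\) is obtained from \(\cO\) by a cocycle in \(\cA_{>0}\) on the cover by charts. Suppose that the cocycle lies in \(\cA_\tau\). Its leading term is a cocycle in \(\cG_\tau\), and hence a coboundary under the first hypothesis. By Lemma~\ref{lem:symbol}, changing the local isomorphisms by elements of \(\cA_\tau\) moves the cocycle into \(\cA_{>\tau}\). These changes converge as \(\tau\to\infty\). Thus \(f_*\cO_\fX\simeq\cO\), and taking global sections proves tautness.

Now let \((\alpha,\tau)\) be an obstruction. Let \(U_0\subset Y\) be the complement of one unmarked point on each component, and let \(U_1\) be the complement of all marked points. Both are affine. Represent \(\eta\in H^1(Y,\cG_\tau)\) by a section on \(U_0\cap U_1\), and lift it to \(g_\eta\in\cA_\tau(U_0\cap U_1)\). Regluing \(\fX_0\) by \(g_\eta\) gives a model \(\fX_\eta\) with a normalized framing.

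Suppose that \(\fX_\eta\) and \(\fX_{\eta'}\) are isomorphic as framed models. Then \(g_{\eta'}=g_0g_\eta g_1^{-1}\) with \(g_i\in\cA_{>0}(U_i)\). If both \(g_i\) lie in \(\cA_\sigma\) with \(\sigma<\tau\), their leading terms glue to a section of \(\cG_\sigma\), which is zero. Inductively \(g_i\in\cA_\tau(U_i)\), and taking leading terms gives \(\eta=\eta'\).

The \(\fX_\eta\) are therefore infinitely many distinct framed models. By Proposition~\ref{prop:framing}(a), \(\fX_0\) has only finitely many normalized framings up to its automorphisms. So some \(\fX_\eta\) is not isomorphic to \(\fX_0\), and Lemma~\ref{lem:models} applies.
\end{proof}

\subsection{Chains and cycles}

These graphs impose no condition on \(p\).

\begin{proposition}\label{prop:cycles}
Admissible chains and cycles are taut, and every realization satisfies \(H^1(jE,S(-Y)|_{jE})=0\) for all \(j\geq1\).
\end{proposition}

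\begin{proof}
For a chain, the argument of Lemma~\ref{lem:local}, with a transverse curve at each end, shows that every model is toric. This is the theorem of Lee and Nakayama. The bundles \(S(-jE)|_E\), \(j\geq0\), have nonnegative splitting degrees on a chain, so they have no first cohomology.

For a cycle, either all \(b_v\geq2\) and one is at least three, or there are two components with \((b_1,b_2)=(1,c)\) and \(c\geq5\). Take \(\alpha_v=1\) in the first case and \(\alpha=(2,1)\) in the second, as in \cite[Section~2]{ParkShin}. For an integer \(\tau>0\), the restriction of \(\cG_\tau\) to \(E_v\) is \(\cO(-\tau D\cdot E_v)^{\oplus2}\). These degrees are nonnegative, and one is positive. On that component, sections take arbitrary values at the two crossings, and the remaining chain has no first cohomology. Thus \(H^1(\cG_\tau)=0\).

The only other nonzero pieces occur at half-integers in the second case. They equal \(\cO_{E_1}(-1)^{\oplus2}\). Proposition~\ref{prop:test} gives tautness, and the filtration gives the vanishing.
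\end{proof}

\section{Graphs with one node}\label{sec:one}

We compute the graded pieces at a node. The estimates for a node with two arms will be used again in Section~\ref{sec:two}.

\subsection{The bundles at a node}

Let \(P^2=-b\), and consider two or three arms \(n_i/a_i\) at \(P\). For \(k\geq1\), let \(\cF_k\) be the subsheaf of \(S(-kP)|_P\) defined at these arms by Lemma~\ref{lem:derivations}. An arm is \emph{\(k\)-special} if \(ka\equiv1\pmod n\). Let \(t_k\) and \(t'_k\) count the tame and the non-tame \(k\)-special arms, and put
\[
q_k=bk-\sum_i\lceil ka_i/n_i\rceil .
\]
There is an exact sequence
\begin{equation}\label{eq:node}
0\to\cO_{\mathbb{P}^1}(q_k+t'_k)\to\cF_k\to\cO_{\mathbb{P}^1}(q_k-1+t_k)\to0,
\end{equation}
whose first term consists of the multiples of the Euler field. Indeed, \(S(-kP)|_P\) is an extension of \(\cO(bk-1)\) by \(\cO(bk)\). Vanishing to the orders \(\lceil ka_i/n_i\rceil\) lowers these degrees to \(q_k-1\) and \(q_k\). Each special arm then allows one order less in the direction \(n\,u\partial_u-a\,x\partial_x\). This is the Euler direction exactly when \(p\mid n\).

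We use the following elementary facts. The \(1\)-special arms are the short ones. The \(2\)-special arms satisfy \(2a=n+1\), so they are the arms \([2,m]=(2m-1)/m\). These have \(a/n\leq2/3\) and are neither \(3\)- nor \(4\)-special. An arm with \(n/a<4/3\) is not \(3\)-special. It is \(4\)-special exactly when \(4a=3n+1\), that is, when it is \([2,2,2,m]=(4m-3)/(3m-2)\); then \(a/n\leq4/5\).

\subsection{A node with two arms}

Consider only two arms, attached at \(0\) and \(1\). Put
\[
\varepsilon_k=\min(t_k,1),\qquad \ell_k=q_k+\varepsilon_k,\qquad \ell_k^+=q_k+t_k+t'_k-\varepsilon_k .
\]
In the standard coordinates \((u,x)\) at \(\infty\), write \(\nu_0=x\partial_x\), \(\nu_1=u\partial_u\), and
\[
\nu_P=\nu_0,\qquad \omega_P=(bn_1n_2-a_1n_2-a_2n_1)\nu_0-n_1n_2\nu_1 .
\]
Let \(N_\Bbbk\) now be the plane spanned by \(\nu_0,\nu_1\). Let \(L(k,j)\subset N_\Bbbk\) be the space of coefficients of \(x^ku^j\) in the global sections of \(\cF_k(-j\infty)\).

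\begin{lemma}\label{lem:fibers}
One has \(\cF_k\simeq\cO(\ell_k-1)\oplus\cO(\ell_k^+)\). Thus \(H^1(\cF_k(-j\infty))=0\) exactly when \(j\leq\ell_k\). The space \(L(k,j)\) is \(N_\Bbbk\) for \(j<\ell_k\), a line for \(\ell_k\leq j\leq\ell_k^+\), and zero for \(j>\ell_k^+\). It contains \(\nu_P\) if \(j\leq q_k\). If both arms are \(k\)-special and one is tame, then \(L(k,q_k+1)=\Bbbk\omega_P\).
\end{lemma}

\begin{proof}
The sequence \eqref{eq:node} splits, because \(H^1(\cO(1+t'_k-t_k))=0\) for \(t_k\leq2\). This proves all but the last assertion. In that case \(\ell_k=\ell_k^+=q_k+1\). With \(j_i=(ka_i-1)/n_i\), the field
\[
x^kz^{j_1}(z-1)^{j_2}\bigl(n_1n_2z(z-1)\partial_z+(a_1n_2(1-z)-a_2n_1z)x\partial_x\bigr)
\]
has the permitted directions at \(0\) and \(1\). At \(\infty\) it vanishes to order \(q_k+1\), with coefficient \(\omega_P\). This vector is nonzero in \(N_\Bbbk\) because one arm is tame.
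\end{proof}

Since \(q_1=b-2\), we obtain
\begin{equation}\label{eq:first}
\begin{array}{c|cccc}
\text{type}&\text{I}&\text{II}&\text{III}&\text{IV, V, VI}\\\hline
L(1,1)&N_\Bbbk&\Bbbk\nu_P&\Bbbk\omega_P&0 .
\end{array}
\end{equation}

\begin{lemma}\label{lem:estimates}
The following hold for all \(k,h\geq1\).
\begin{enumerate}
\item One has \(q_k\geq(b-2)k\). If one arm is tame and short, then \(\ell_k\geq(b-\frac32)k\); if moreover the other has \(n/a\geq2\), then \(\ell_k\geq(b-1)k\). In type \textup{I}, \(\ell_k\geq3k/2\). In types \textup{II--IV}, \(\ell_k\geq k\).
\item Suppose that both arms are short and one is tame. If \(k=1\), or if both arms are \([2]\) and \(k\) is odd, then \(L(k,(b-1)k)=\Bbbk\omega_P\). Otherwise this space contains \(\nu_P\).
\item In type \textup{V}, \(\ell_k\geq4k/5\) for \(k\neq4\), and \(q_{4h}\geq3h\).
\item In type \textup{VI}, \(\ell_k\geq k/2\) and \(q_{2h}\geq h\). If \(h\geq2\), then \(\ell_{2h}>h\), unless the arms are \([2]\) and a deep arm.
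\item Put \(\kappa=4\) in type \textup{V} and \(\kappa=2\) in type \textup{VI}. Then \(\ell_k^+=k-1\) for \(k<\kappa\), and \(\ell_\kappa=q_\kappa=\kappa-1\).
\end{enumerate}
\end{lemma}

\begin{proof}
For either ordering in which the first arm is tame,
\begin{equation}\label{eq:basic}
\ell_k\geq bk-\lceil(ka_1-1)/n_1\rceil-\lceil ka_2/n_2\rceil .
\end{equation}
For a short arm, \(\lceil(k-1)/n\rceil\leq\lfloor k/2\rfloor\). For \([2,m]\),
\begin{equation}\label{eq:twom}
\lceil km/(2m-1)\rceil\leq\lceil2k/3\rceil,\qquad
\lceil(km-1)/(2m-1)\rceil\leq\lceil(2k-1)/3\rceil .
\end{equation}
The second inequality follows from \((k-2)(m-2)\geq0\) if \(k\geq2\), and both sides are one if \(k=1\).

(a) Only the second row of type IV is not immediate from \eqref{eq:basic}. There we use \(\lceil(k-1)/3\rceil+\lceil2k/3\rceil=k\) for \(k\equiv0,1\pmod3\), and \(\lceil k/3\rceil+\lceil(2k-1)/3\rceil=k\) for \(k\equiv2\pmod3\).

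(b) In the first two cases both arms are \(k\)-special and \(q_k=(b-1)k-1\). Otherwise \(q_k\geq(b-1)k\), since \(\lceil k/2\rceil+\lceil k/3\rceil\leq k\) for \(k\geq2\).

(c) By \eqref{eq:basic} and \eqref{eq:twom},
\[
\ell_k\geq2k-\min\{\lfloor k/2\rfloor+\lceil2k/3\rceil,\ \lceil k/2\rceil+\lceil(2k-1)/3\rceil\}.
\]
The right side equals \(1,2,3,3,4,5\) for \(k=1,\dotsc,6\), and increases by five when \(k\) increases by six. Hence it is at least \(4k/5\) for \(k\neq4\). Also \(q_{4h}\geq8h-2h-3h\).

(d) The first bound follows from (a), and \(q_{2h}\geq4h-h-2h\). Let \(h\geq2\). If the short arm is \([n]\) with \(n\geq3\), use \eqref{eq:basic} and \(\lceil(2h-1)/3\rceil\leq h-1\). If the long arm has \(a/n\leq3/4\), then \(q_{2h}\geq3h-\lceil3h/2\rceil>h\). If it is a tame \([2,2,2,m]\), then \(q_{2h}\geq\lfloor7h/5\rfloor>h\) for \(h\geq3\), while \(q_4\geq2\) and \(\varepsilon_4=1\).

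(e) One has \(q_k=k-1\) for \(k\leq\kappa\). For \(k<\kappa\) exactly one arm is \(k\)-special, and it is tame. Finally \(t_\kappa=0\).
\end{proof}

\subsection{The classification for one node}

Let \(\Gamma\) have one node, and take \(\alpha=1\). The nonzero graded pieces of positive order are the bundles \(\cF_k\) for all three arms.

\begin{proposition}\label{prop:one}
If \(\Gamma\) satisfies Theorem~\ref{thm:main}(c), then \(H^1(\cF_k)=0\) for all \(k\geq1\). Otherwise there is an obstruction of height at most four, and at most two if \(p=2\).
\end{proposition}

\begin{proof}
Let \(\cF'_k\) and \(\ell_k\) refer to the two arms in the theorem, and attach the third at \(\infty\). Then \(\cF'_k(-\lceil ka_3/n_3\rceil\infty)\) has finite colength in \(\cF_k\). So \(H^1(\cF_k)=0\) if \(\ell_k\geq ka_3/n_3\). By Lemma~\ref{lem:estimates}, this holds in types I--IV. In type V we have \(a_3/n_3\leq4/5\), so it holds unless \(k=4\) and the third arm is a tame \([2,2,2,m]\). In that case \((q_4,t_4,t'_4)=(-1,1,0)\) for the three arms, and \(\cF_4\) is acyclic by \eqref{eq:node}.

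Suppose that the condition fails. Then \(b\leq2\). By \eqref{eq:node}, \(H^1(\cF_k)\neq0\) whenever \(q_k=-1\) and \(t_k=0\).

If \(b=1\), then \(\chi(\cF_1)=t_1+t'_1-3\). Either \(H^1(\cF_1)\neq0\), or \(\cF_1\) is acyclic and all arms are short. In the latter case \(q_2=-1\) and \(t_2=0\).

Let \(b=2\), so that \(q_1=-1\). If no arm is tame and short, then \(H^1(\cF_1)\neq0\). Otherwise take such an arm first. The other two have \(n/a<2\), since types III and IV do not occur. Hence \(\cF_1\) is acyclic and \(q_2=-1\). If neither is a tame \([2,m]\), then \(H^1(\cF_2)\neq0\).

In the remaining case the first two arms have type V, so \(p\neq2\), and the third is deep. Then \((q_k,t_k,t'_k)=(-1,1,0)\) for \(k=1,2,3\), whereas \(q_4=-1\) and \(t_4=0\). Thus \(\cF_1,\cF_2,\cF_3\) are acyclic and \(H^1(\cF_4)\neq0\).
\end{proof}

\section{Graphs with two nodes}\label{sec:two}

The core is now the path \(P=C_0,C_1,\dotsc,C_e,C_{e+1}=Q\). We use the weights for which \(D\) is numerically trivial on \(C\).

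\subsection{The graded pieces}

Along \(C\), the standard plumbing is toric. Its rays \(\nu_0=\nu_P,\nu_1,\dotsc,\nu_{e+1}=\nu_Q\) lie in one lattice \(N\) and satisfy \(\nu_{i-1}+\nu_{i+1}=c_i\nu_i\). We identify characters with the integral solutions \(r=(r_0,\dotsc,r_{e+1})\) of
\begin{equation}\label{eq:recurrence}
r_{i-1}+r_{i+1}=c_ir_i\qquad(1\leq i\leq e).
\end{equation}
For a positive integral solution, define subspaces of \(N_\Bbbk\) by
\[
L_r=L_P(r_0,r_1),\qquad R_r=L_Q(r_{e+1},r_e).
\]
Up to sign,
\begin{equation}\label{eq:determinants}
\begin{aligned}
\det(\nu_P,\nu_Q)&=\Delta,&\det(\omega_P,\nu_Q)&=\Delta_P,\\
\det(\nu_P,\omega_Q)&=\Delta_Q,&\det(\omega_P,\omega_Q)&=\det\Gamma .
\end{aligned}
\end{equation}
Indeed, the determinant of two rays is that of the chain between them. Eliminating the arms at \(P\) from an intersection matrix replaces \(b_P\) by \(b'=b_P-a_1/n_1-a_2/n_2\) and contributes the factor \(n_1n_2\). Correspondingly, \(\omega_P=n_1n_2(b'\nu_0-\nu_1)\).

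Let \(\alpha\) be a positive rational solution of \eqref{eq:recurrence}. Such a sequence is convex, and its two end values may be any positive rationals. Put \(\lambda=\alpha_1/\alpha_0\) and \(\lambda'=\alpha_e/\alpha_{e+1}\).

\begin{lemma}\label{lem:pieces}
Let \(\tau>0\).
\begin{enumerate}
\item Suppose that \(\tau\alpha\) is not integral. Then \(\cG_\tau\) is the direct sum of an acyclic sheaf, of \(\cF^P_k(-\lceil\lambda k\rceil\infty)\) if \(k=\tau\alpha_0\) is an integer, and of \(\cF^Q_{k'}(-\lceil\lambda'k'\rceil\infty)\) if \(k'=\tau\alpha_{e+1}\) is an integer.
\item Suppose that \(r=\tau\alpha\) is integral. There is an exact sequence
\[
0\to\frac{N_\Bbbk}{L_r+R_r}\to H^1(\cG_\tau)\to H^1(\cF^P_{r_0}(-r_1\infty))\oplus H^1(\cF^Q_{r_{e+1}}(-r_e\infty))\to0 .
\]
If \(r_1\geq\ell^+_{r_0}(P)\) and \(r_e\geq\ell^+_{r_{e+1}}(Q)\), then \(H^0(\cG_\tau)\simeq L_r\cap R_r\).
\end{enumerate}
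\end{lemma}

\begin{proof}
If two consecutive entries of \(\tau\alpha\) are integers, then all are. In (a), the components of \(Y_\tau\) are therefore disjoint. For an interior component \(C_i\subset Y_\tau\), the fractional parts of the two neighboring entries add up to one. Hence \(\lceil\tau D\rceil\cdot C_i=1\), and the summand is \(\cO(-1)^{\oplus2}\).

In (b), the fields \(\chi^r\nu\) trivialize \(\cG_\tau\) along \(C\). Normalization thus reduces its cohomology to that of the two bundles on \(P\) and \(Q\), with their fibers at \(\infty\) both identified with \(N_\Bbbk\). The last hypothesis says that sections of these bundles are determined by their values there.
\end{proof}

By Lemma~\ref{lem:fibers}, all the groups \(H^1(\cG_\tau)\), \(\tau>0\), vanish if
\begin{equation}\label{eq:slopes}
\ell_k(P)\geq\lambda k,\qquad\ell_k(Q)\geq\lambda'k\qquad(k\geq1)
\end{equation}
and
\begin{equation}\label{eq:span}
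L_r+R_r=N_\Bbbk\quad\text{for every positive integral }r\text{ proportional to }\alpha .
\end{equation}
Condition \eqref{eq:span} holds at \(r\) if one of the corresponding inequalities in \eqref{eq:slopes} is strict.

Let \(r^P\) be the solution of \eqref{eq:recurrence} with initial values \((1,1)\) if \(P\) has one of the types I--IV, \((4,3)\) in type V, and \((2,1)\) in type VI. It is primitive. Under (d-1) it is positive, and its terminal values \((r_{e+1},r_e)\) are as follows:
\begin{equation}\label{eq:terminal}
\begin{array}{c|ccc}
P&d=0&d=1&d\geq2\\\hline
\text{I--IV}&(1,1)&r_{e+1}>r_e&r_{e+1}>r_e\\
\text{V, not critical}&(3,4)\text{ or }(2,3)&r_{e+1}>r_e&r_{e+1}>r_e\\
\text{critical}&(1,2)&(1,1)&r_{e+1}>r_e .
\end{array}
\end{equation}
To see this, note that \(r_{i+1}-r_i=r_i-r_{i-1}+(c_i-2)r_i\). In the critical case the sequence descends to \((2,1)\), with the value \(1\) at the first entry \(c_i\geq3\), or at \(Q\) if \(d=0\).

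For \(\alpha=r^P\), Lemma~\ref{lem:estimates} gives the first inequality in \eqref{eq:slopes}. In types II, V, and VI it also gives \(\nu_P\in L_{h\alpha}\) for all integers \(h\geq1\).

\subsection{Sufficiency}

One weight suffices for each graph in the list.

\begin{proposition}\label{prop:sufficient}
If \(\Gamma\) satisfies Theorem~\ref{thm:main}(d), there is a weight with \(H^1(\cG_\tau)=0\) for all \(\tau>0\).
\end{proposition}

\begin{proof}
If exactly one node has type V or VI, call it \(P\). Take \(\alpha=r^P\), and let \(r=h\alpha\) with \(h\geq1\) an integer. We check \eqref{eq:slopes} at \(Q\) and \eqref{eq:span}, using Lemma~\ref{lem:estimates} and \eqref{eq:determinants} throughout.

Suppose first that \(Q\) has one of the types I--IV. Then \(\ell_k(Q)\geq k\), and there is nothing to prove if \(\lambda'<1\). By \eqref{eq:terminal}, four cases remain.

\emph{Case 1: \(P\) has one of the types \textup{I--IV}, and \(d=0\).} Here \(\lambda=\lambda'=1\). A node of type I gives strict inequality, so assume that there is none and apply (d-2). For two nodes of type II, the vectors \(\nu_P,\nu_Q\) span \(N_\Bbbk\).

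Let \(P\) have type III and \(Q\) type II. Then \(\nu_Q\in R_r\), and \(L_r\) contains \(\omega_P\) or \(\nu_P\). The first possibility is covered by \(p\nmid\Delta_P\). The second is needed only for \(h\geq2\), and is covered if \(p\nmid\Delta\). If \(p\mid\Delta\), the arm required in (d-2) gives \(\ell_h(Q)\geq2h-\lceil h/2\rceil\) or, by \eqref{eq:basic} and \eqref{eq:twom}, \(\ell_h(Q)\geq2h-\lceil(2h-1)/3\rceil\). Both bounds exceed \(h\) for \(h\geq2\).

For two nodes of type III, the pairs \((\nu_P,\nu_Q)\) and \((\omega_P,\omega_Q)\) span by (d-2). A mixed pair, say \((\omega_P,\nu_Q)\), is needed only if both arms at \(P\) are \([2]\). Then \(p\neq2\) and \(\Delta_P=4\).

\emph{Case 2: \(P\) has type \textup{V} and is not critical, and \(d=0\).} By (d-2), \(Q\) has type I, so \(\ell_k(Q)\geq3k/2\). If \(e=0\), then \(\lambda'=4/3\) and the inequality is strict. If \(e=1\), then \(r=(4h,3h,2h)\) and \(q_{2h}(Q)\geq3h\). Thus \(\nu_P\in L_r\) and \(\nu_Q\in R_r\). They span, because \(\Delta=2\) and \(p\neq2\) in type V.

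\emph{Case 3: \(P\) is critical and \(d=0\).} Again \(Q\) has type I, and \(\lambda'=2\). If \(b_Q\geq5\), or if \(b_Q=4\) and \(Q\) has a tame short arm, then \(\ell_k(Q)>2k\). If \(b_Q=4\) and \(p\nmid\Delta\), then \(q_k(Q)\geq2k\), and \(\nu_P,\nu_Q\) span.

If \(b_Q=3\), both arms at \(Q\) are short and one is tame, so \(\ell_k(Q)\geq2k\). Either \(\omega_Q\in R_r\), and \(p\nmid\Delta_Q\) applies, or \(h\geq2\) and \(\nu_Q\in R_r\). In the latter case \(\Delta=1\) if \(P\) has type VI, and \(\ell_{4h}(P)>3h\) if it has type V.

\emph{Case 4: \(P\) is critical and \(d=1\).} Here \(\lambda'=1\). If \(Q\) has type I, the inequality is strict. If it has type II, then \(\nu_P,\nu_Q\) span. If it has type III, either \(\omega_Q\in R_r\), and \(p\nmid\Delta_Q\) applies, or \(h\geq2\) and \(\nu_Q\in R_r\). In the latter case we are done if \(p\nmid\Delta\). Otherwise (d-3) excludes the exception in Lemma~\ref{lem:estimates}(d), and the inequality at \(P\) is strict.

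It remains to treat two nodes of type V or VI. By (d-2), \(d\geq1\). Let \(i\leq i'\) be the first and last indices with \(c_i,c_{i'}\geq3\), and put
\[
\rho_P=r^P_{i-1}/r^P_i,\qquad\rho_Q=r^Q_{i'+1}/r^Q_{i'} .
\]
Each ratio is \(4/3\), \(3/2\), or \(2\), and it is \(2\) exactly at a critical node. The Wronskian \(r^P_jr^Q_{j+1}-r^P_{j+1}r^Q_j\) is independent of \(j\). Hence \(\lambda'\leq r^Q_e/r^Q_{e+1}\) is equivalent to
\begin{equation}\label{eq:ratio}
\alpha_{i'+1}/\alpha_{i'}\geq\rho_Q ,
\end{equation}
and equality means \(r^P=r^Q\). This inequality implies \eqref{eq:slopes} at \(Q\).

If \(i=i'\), then \eqref{eq:ratio} reads \(d+2\geq\rho_P+\rho_Q\). For \(d=1\) neither node is critical, by (d-3). So it holds, with equality only for two nodes of type V and \(C=[2,3,2]\). For \(d\geq2\) it holds, with equality only for \(d=2\) and two critical nodes. If \(i<i'\), then \(\alpha_{i'-1}\leq\alpha_{i'}\), so \(\alpha_{i'+1}/\alpha_{i'}\geq c_{i'}-1\geq2\geq\rho_Q\). Equality again forces \(d=2\) and two critical nodes.

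In the cases of equality, \(\nu_P\in L_r\) and \(\nu_Q\in R_r\). Either \(\Delta=8\) and \(p\neq2\), or \(p\nmid\Delta\) by (d-3). This proves \eqref{eq:span}.
\end{proof}

\subsection{Necessity}

Each failure of the conditions is detected before any global section appears.

\begin{proposition}\label{prop:necessary}
If \(\Gamma\) does not satisfy Theorem~\ref{thm:main}(d), it has an obstruction of height at most four, and at most two if \(p=2\).
\end{proposition}

\begin{proof}
\emph{The types and condition \textup{(d-1)}.} Take \(\alpha_0=1\) and \(\alpha_{e+1}=1/5\). Convexity gives \(0<\lambda<1\). For \(\tau\leq4\), Lemma~\ref{lem:pieces}(a) leaves only the summands \(\cF^P_k(-\lceil\lambda k\rceil\infty)\), at the integers \(\tau=k\).

If \(P\) has no type, then \(\ell_1(P)\leq0\), and \(\tau=1\) is an obstruction. If (d-1) fails at \(P\), then \(\alpha_\kappa=\kappa\lambda-(\kappa-1)>0\). Hence \(\lceil\lambda k\rceil=k\) for \(k\leq\kappa\), and \(\tau=\kappa\) is an obstruction by Lemma~\ref{lem:estimates}(e). We may now assume that both nodes have types and that (d-1) holds.

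\emph{Condition \textup{(d-2)}.} Suppose that it fails, and take \(\alpha=(1,\dotsc,1)\). If \(L_\alpha+R_\alpha\neq N_\Bbbk\), then \(\tau=1\) is an obstruction. Otherwise \eqref{eq:first} and \eqref{eq:determinants} leave only the following situation. The spaces \(L_\alpha,R_\alpha\) are distinct lines, and \(p\mid\Delta\). Each node either has type III, or has type II and two arms with \(n/a<2\), neither a tame \([2,m]\).

At both nodes \(\ell_1^+=1\), so \(H^0(\cG_1)=0\). At both nodes \(\ell_2=q_2=2\), so \(L_{2\alpha}=\Bbbk\nu_P=\Bbbk\nu_Q=R_{2\alpha}\). Thus \(\tau=2\) is an obstruction.

\emph{Condition \textup{(d-3)}.} Assume (d-2), and suppose that (d-3) fails at \(P\). Take \(\alpha=r^P\). If \(d\leq1\), then \(\alpha_{e+1}=1\) by \eqref{eq:terminal}. If \(d=2\), both nodes are critical and \(\alpha=r^Q\). In either case, Lemmas~\ref{lem:estimates}(e) and~\ref{lem:pieces}(a) give \(H^0(\cG_\sigma)=0\) for \(0<\sigma<1\), and \(L_\alpha=\Bbbk\nu_P\).

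We compute \(R_\alpha\). For \(d=0\), the node \(Q\) has type I and \(R_\alpha=L_Q(1,2)\). If \(b_Q=4\) and no arm at \(Q\) is tame and short, this is \(\Bbbk\nu_Q\). If \(b_Q=3\), it is \(\Bbbk\omega_Q\) when both arms are short, and zero otherwise. For \(d=1\), it is given by \eqref{eq:first}. For \(d=2\), it is \(\Bbbk\nu_Q\). By \eqref{eq:determinants}, \(\tau=1\) is an obstruction in every case but one.

In that case \(d=1\), \(Q\) has type III, \(p\nmid\Delta_Q\), \(p\mid\Delta\), and the arms at \(P\) are a tame \([2]\) and a deep arm. Then \(\alpha=(2,1,\dotsc,1)\). Since \(\ell_2^+(P)=\ell_1^+(Q)=1\), we have \(H^0(\cG_1)=\Bbbk\nu_P\cap\Bbbk\omega_Q=0\). Since \(\ell_3^+(P)=1\), the piece \(\cG_{3/2}=\cF_3^P(-2\infty)\) has no sections. Finally \(\ell_4(P)=q_4(P)=2\) and \(\ell_2(Q)=q_2(Q)=2\). Thus \(L_{2\alpha}=\Bbbk\nu_P=\Bbbk\nu_Q=R_{2\alpha}\), and \(\tau=2\) is an obstruction.

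By convexity, the height is attained at a node. It is at most four in every case, and it exceeds two only if \(\Gamma\) has a tame arm \([2]\).
\end{proof}

\section{Vanishing and the classification theorem}\label{sec:final}

We assemble the classification and translate the graded calculation into cohomology on thickenings of \(E\).

\subsection{Completion of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:framing} excludes the graphs that are not admissible, and Proposition~\ref{prop:cycles} treats chains and cycles. For the remaining trees, combine Proposition~\ref{prop:test} with Propositions~\ref{prop:one}, \ref{prop:sufficient}, and~\ref{prop:necessary}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:primes}]
Under the hypotheses of the second assertion, the conditions of Theorem~\ref{thm:main} are the same for \(p\) and for \(0\). For the first assertion, pass from \(p\) to \(0\). All arms become tame and all divisibility conditions hold, so (c) is preserved. For two nodes, the only possible changes of type are from II to I and from VI to IV or V. A node that changes from VI to V is no longer critical and satisfies (d-1), because \(C\) does not begin with \([2]\). So none of these changes introduces a condition that could fail.
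\end{proof}

\subsection{A criterion on one realization}

The graded pieces do not depend on the realization, and this is what allows us to test any one of them.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Proposition~\ref{prop:cycles} and formal functions, we may assume that \(\Gamma\) has a node. Define \(\cS_\tau\) and \(\cS_{>\tau}\) on the completion of the given \(X\). By Lemma~\ref{lem:local}, they are glued from the standard sheaves by elements of \(\cA_{>0}\), which act trivially on \(\cG_\tau\). Hence their quotients are again the sheaves \(\cG_\tau\).

By \eqref{eq:armvanishing}, \(R^1f_*\) vanishes on \(S(-Y-jE)|_E\) for all \(j\geq0\). It follows that \(R^1f_*(S(-Y)|_{jE})=0\) and that \(f_*(S(-Y)|_{jE})=\cS_{>0}/f_*S(-Y-jE)\). This sheaf surjects onto \(\cS_{>0}/f_*S(-(j+1)Y)\), with kernel supported at the attaching points of the arms. Therefore
\begin{equation}\label{eq:comparison}
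H^1(jE,S(-Y)|_{jE})\simeq H^1\bigl(Y,\cS_{>0}/f_*S(-(j+1)Y)\bigr).
\end{equation}
Recall that \(H^1\) is right exact on a curve.

If \(\Gamma\) is taut, Propositions~\ref{prop:one} and~\ref{prop:sufficient} give a weight with \(H^1(\cG_\tau)=0\) for all \(\tau>0\). Then \(H^1(\cS_{>0}/\cS_{>\tau})=0\) for all \(\tau\), so \eqref{eq:comparison} vanishes for all \(j\). The theorem on formal functions gives (b), and (b) implies (c) by restriction.

If \(\Gamma\) is not taut, it has an obstruction \((\alpha,\tau)\) of height at most \(j\), where \(j=4\), or \(j=2\) if \(p=2\). Since \(H^0(\cS_{>0}/\cS_\tau)=0\), the nonzero group \(H^1(\cG_\tau)\) injects into \(H^1(\cS_{>0}/\cS_{>\tau})\). The bound on the height gives \(f_*S(-(j+1)Y)\subset\cS_{>\tau}\), so this last group is a quotient of \eqref{eq:comparison}. Hence (c) fails. Example~\ref{ex:optimal} proves optimality.
\end{proof}

\begin{example}\label{ex:optimal}
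For \(p\neq2\), choose \(m\in\{3,4\}\) with \(p\nmid2m-1\). Take a node of weight \(-2\) with arms \([2]\), \([2,m]\), \([2,2,2,2,2]\). For \(m=3\), this is the example of Park and Shin~\cite[Section~6]{ParkShin}. The graph is negative definite, since \(\frac12+\frac35+\frac56<2\). By the proof of Proposition~\ref{prop:one}, it is not taut and \(\cF_1,\cF_2,\cF_3\) are acyclic. Thus \eqref{eq:comparison} vanishes for \(j\leq3\) on every realization.

For \(p=2\), take a node of weight \(-2\) with arms \([3]\), \([2,2,2]\), \([2,2,2]\). It is negative definite and not taut. The bundle \(\cF_1\) is acyclic, so \eqref{eq:comparison} vanishes for \(j=1\).
\end{example}

\subsection{The logarithmic tangent bundle}

The difference between \(S\) and \(S(-Y)\) is the inseparability of the isogeny \(\psi\).

\begin{proof}[Proof of Theorem~\ref{thm:log}]
For chains, all three conditions hold by Proposition~\ref{prop:cycles}. In the other cases, (c) implies (a) by Theorem~\ref{thm:criterion}, Proposition~\ref{prop:framing}(b), and the sequence \(0\to S(-Y)\to S\to S|_Y\to0\). Restriction shows that (a) implies (b).

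Assume (b). Since \(Y+4E\leq5E\), the last two terms of
\[
0\to S(-Y)|_{4E}\to S|_{Y+4E}\to S|_Y\to0
\]
have no first cohomology. Proposition~\ref{prop:framing}(b) gives \(p\nmid\delta\). It also shows that every section of \(S|_Y\) extends to the standard plumbing, since for one node \(x\partial_x\) generates the \(\mathbb{G}_m\)-action. Hence \(H^1(4E,S(-Y)|_{4E})=0\), and \(\Gamma\) is taut by Theorem~\ref{thm:criterion}. The last assertion is proved by the next example.
\end{proof}

\begin{example}\label{ex:inseparable}
Let \(p>0\). Join two nodes of weight \(-4\) by the chain \([p]\), and attach two arms \([2]\) to each. Every \(b_v\) is at least the valency, so this tree is rational with reduced fundamental cycle. Both nodes have type I, so it is taut. However, \(\delta=p\), and therefore \(H^1(Y,S|_Y)\neq0\) and \(H^1(X,S_X)\neq0\). The isogeny \(\psi\) has degree \(p\) here. Varying the gluing constants gives a nontrivial first-order deformation, although all members of the family are isomorphic.

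Let \(Z\geq2E\) be a cycle with multiplicities prime to \(p\), as in Sch\"uller's plumbing scheme. Its tangent sheaf is \(S_X/\Theta_X(-Z)\), which surjects onto \(S|_Y\). Thus \(H^1(Z,\Theta_Z)\neq0\), and the vanishing of this group is not necessary for tautness.
\end{example}

\end{document}
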